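\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newtheorem{theorem}{Theorem}

\title{Parametric level correlations in random-matrix ensembles\\ with zero eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correlation function of the spectral densities at two energies near zero and at two values of an external parameter is computed in the large-$N$ limit for the ensembles $B$--$D$, $D$III, $A$III, $BD$I and $C$II, with any allowed number of zero eigenvalues. For the orthogonal and symplectic classes the answer is a triple integral of a product of two explicit form factors. It follows from a formula that holds at every rational Dyson index. The known average densities are first derivatives of the function that generates the form factors.
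\end{abstract}

If the spectrum of a random Hamiltonian is symmetric about zero, its statistics near zero depend on the number $m$ of levels pinned there. Ivanov \cite{Ivanov} computed the average density in all ensembles admitting such levels (Table~\ref{t1}) by the supersymmetric technique \cite{Efetov,Zirnbauer}. He traced the dependence on $m$ to a character of an abelian quotient, $\mathbb Z_2$ or GL(1), of the symmetry supergroup. He also noted that the corresponding integrals for higher correlation functions are much harder to evaluate.

\begin{table}[h]
\caption{Parameters of the ensembles. The exponent $\alpha=\beta(\nu+1)-1$ measures the repulsion from zero, and $\beta/2=p/q$ in lowest terms.}\label{t1}
\begin{center}
\begin{tabular}{cccccc}
\hline
Class & $\beta$ & $\alpha$ & $\nu$ & $(p,q)$ & Zero levels $m$\\ \hline
$B$--$D$ & 2 & $2m$ & $m-1/2$ & $(1,1)$ & $0,1$\\
$D$III & 4 & $1+4m$ & $m-1/2$ & $(2,1)$ & $0,1$\\
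$A$III & 2 & $1+2m$ & $m$ & $(1,1)$ & $0,1,2,\dots$\\
$BD$I & 1 & $m$ & $m$ & $(1,2)$ & $0,1,2,\dots$\\
$C$II & 4 & $3+4m$ & $m$ & $(2,1)$ & $0,1,2,\dots$\\ \hline
\end{tabular}
\end{center}
\end{table}

For a single matrix, the higher correlation functions are known from orthogonal polynomials \cite{NF}. Less is known about correlations between two members of a family $H(X)$. In the bulk of the spectrum these were found for $\beta=1,2,4$ by Simons, Lee and Altshuler \cite{SA}, and for rational $\beta$ by Ha \cite{Ha} and by Lesage, Pasquier and Serban \cite{LPS}. Near zero energy they are known exactly when the levels move as free fermions, that is, for $\beta=2$ \cite{Macedo} and for transitions into $\beta=2$ \cite{FNH}. For other $\beta$ there are a hydrodynamic approximation \cite{hydro} and replica asymptotics of the average density \cite{NGK}. To my knowledge, no exact parametric correlation function near zero has been obtained in the classes $BD$I, $C$II or $D$III.

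In this paper I compute that function. The expansion over Young diagrams and the integration measure are those of Refs.~\cite{Ha,LPS}. The new ingredient is the form factor: the plane wave of the bulk theory is replaced by an averaged ratio of characteristic polynomials, whose arguments are the rescaled lengths of the rows and columns of the diagram. This average can be evaluated for all ensembles of Table~\ref{t1}.

Section~\ref{s-res} collects the results and Section~\ref{s-not} the notation. Sections~\ref{s-exp} and~\ref{s-lim} prove the general formula. The form factors are then calculated class by class and continued to real energies. The last section discusses the role of the zero levels.

\section{Parametric correlations in ensembles with zero levels}\label{s-res}

Let $N$ be the number of positive levels, a Kramers pair being counted once, and put $\theta=\beta/2=p/q$. In suitable units the squared levels $\lambda_i$ have the distribution
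\begin{equation}\label{jpd}
dP\propto\prod_{i<j}|\lambda_i-\lambda_j|^{2\theta}\prod_i\lambda_i^{\theta(\nu+1)-1}e^{-\lambda_i}\,d\lambda_i ,\qquad \nu>-1 .
\end{equation}
Set $u_i=2\sqrt{N\lambda_i/\theta}$. Then $x_i=u_i/\pi$ are the energies in units of the level spacing. With $H_1$, $H_2$ drawn independently from the Gaussian ensemble, consider
\begin{equation}\label{family}
H(X)=H_1\cos X+H_2\sin X,\qquad \cos^2X=e^{-\tau/N}.
\end{equation}
The parameter $\tau\simeq NX^2$ is fixed as $N\to\infty$. For general $\beta$ and $\nu$, the pair $H(0),H(X)$ is replaced by the positions at times $0$ and $\tau/N$ of the stationary Laguerre diffusion, which is reversible with respect to \eqref{jpd} and has the generator
\begin{equation}\label{gen}
\sum_i\big[\lambda_i\partial_i^2+(\theta\nu+\theta-\lambda_i)\partial_i\big]+2\theta\sum_{i\ne j}\frac{\lambda_i}{\lambda_i-\lambda_j}\,\partial_i .
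\end{equation}
Define
\[
\zeta(z)=\prod_i\big(1+z^2/u_i^2\big),\qquad \Lambda(z)=\ln\zeta(z).
\]
A subscript $0$ or $\tau$ indicates which of the two spectra is used.

The answer is an integral over $q$ non-compact variables $\xi_i=k_i^2\in[1,\infty)$ and $p$ compact variables $\eta_j=l_j^2\in[0,1]$, with $k_i,l_j\ge0$. Put
\[
E=\theta\sum_i\xi_i-\sum_j\eta_j,\qquad \chi=\prod_j\eta_j\prod_i\xi_i^{-\theta},
\]
\begin{equation}\label{mu}
d\mu=A\,\frac{\prod_{i<i'}|\xi_i-\xi_{i'}|^{2\theta}\prod_{j<j'}|\eta_j-\eta_{j'}|^{2/\theta}}{\prod_{i,j}(\xi_i-\eta_j)^2}\prod_i(\xi_i-1)^{\theta-1}d\xi_i\prod_j(1-\eta_j)^{1/\theta-1}d\eta_j ,
\end{equation}
\[
A=\frac{\theta^{-pq}}{p!\,q!}\prod_{\substack{i\le q,\ j\le p\\ (i,j)\ne(1,1)}}\big(j-1-\theta(i-1)\big)^2\prod_{i=1}^q\frac{\Gamma(\theta)}{\Gamma(i\theta)^2}\prod_{j=1}^p\frac{\Gamma(1/\theta)}{\Gamma(j/\theta)^2}.
\]
For $\beta=1,2,4$ the constant is $A=\frac12,1,\frac18$, respectively.

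\begin{theorem}\label{th1}
Let $\beta>0$ be rational, $\nu>-1$ and $\tau,z,z'>0$. The generating function
\begin{equation}\label{Zdef}
Z(z)=\lim_{N\to\infty}\Big\langle\prod_{j=1}^p\zeta(zl_j)\prod_{i=1}^q\zeta(zk_i)^{-\theta}\Big\rangle
\end{equation}
exists, and
\begin{equation}\label{main}
\lim_{N\to\infty}\Cov\big(\Lambda_0(z),\Lambda_\tau(z')\big)=\int d\mu\;\chi^{\nu}e^{-\tau E}\,[1-Z(z)]\,[1-Z(z')].
\end{equation}
\end{theorem}

For the matrix ensembles, $\hat Z=\chi^{\nu/2}Z$ is explicit.

\begin{theorem}\label{th2}
Classes $B$--$D$ and $A$III (and $\beta=2$ with any $\nu>-1$):
\begin{equation}\label{Z2}
\hat Z=z\big[kI_\nu(zl)K_{\nu+1}(zk)+lI_{\nu+1}(zl)K_\nu(zk)\big].
\end{equation}
Class $BD$I (and $\beta=1$ with any $\nu>-1$), with $k_\phi^2=k_1^2+k_2^2+2k_1k_2\cosh2\phi$:
\begin{equation}\label{Z1}
\hat Z=\frac z2\int_{-\infty}^\infty d\phi\;e^{\nu\phi-zk_\phi/2}\Big[\frac{l^2+k_1k_2e^{2\phi}}{k_\phi}\,I_\nu(zl)+lI_{\nu+1}(zl)\Big].
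\end{equation}
Class $C$II, with $l_\phi=|l_1+l_2e^{i\phi}|$:
\begin{equation}\label{ZC}
\hat Z=\frac z\pi\int_{-\pi}^{\pi}d\phi\;e^{-im\phi}\Big[\frac{k^2+l_1l_2e^{-i\phi}}{l_\phi}K_{2m}(2zk)\sinh zl_\phi+kK_{2m+1}(2zk)\cosh zl_\phi\Big].
\end{equation}
Classes $D$III-even $(m=0)$ and $D$III-odd $(m=1)$, with $l_\pm=l_1\pm l_2$:
\begin{equation}\label{ZD}
\hat Z=\frac z{\sqrt{l_1l_2}}\sum_\pm(\pm1)^m\big[(k^2\pm l_1l_2)K_1(2zk)I_0(zl_\pm)+kl_\pm K_0(2zk)I_1(zl_\pm)\big].
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
In all cases of Theorem~\ref{th2}, the covariance of $\sum_i\delta(x-x_i(0))$ and $\sum_i\delta(x'-x_i(\tau))$ converges, against continuous test functions of compact support in $x,x'>0$, to the continuous function
\begin{equation}\label{R}
R(x,x';\tau)=\int d\mu\;e^{-\tau E}\,\Phi(x)\Phi(x'),\qquad \Phi(x)=\re\,\partial_z\hat Z\big|_{z=i\pi x}.
\end{equation}
In \eqref{Z1} the continuation to $z=i\pi x$ is made on the contour $\phi=t-\frac{i\pi}4\tanh t$, $t\in\mathbb R$.
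\end{theorem}

For example, in class $D$III we have $E=2k^2-l_1^2-l_2^2$ and, with $u=\pi x$,
\begin{equation}\label{PhiD}
\Phi=-\frac{\pi u}{2\sqrt{l_1l_2}}\sum_\pm(\pm1)^m\big[kE\,J_0(2uk)J_0(ul_\pm)+l_\pm(k^2\mp l_1l_2)J_1(2uk)J_1(ul_\pm)\big].
\end{equation}
The classes $C$ ($\beta=2$, $\nu=1/2$) and $C$I ($\beta=1$, $\nu=1$) are covered as well. The case $\beta=2$ is known \cite{Macedo,FNH} and serves as a check.

\section{Remarks about notation and Jack polynomials}\label{s-not}

For a diagram $\kappa$ with rows $\kappa_i$ and columns $\kappa'_j$, write
\[
[c]_\kappa=\prod\big(c+j-1-\theta(i-1)\big),
\]
\[
h_\kappa=\prod\big(\kappa_i-j+\theta(\kappa'_j-i)+1\big),\qquad h'_\kappa=\prod\big(\kappa_i-j+\theta(\kappa'_j-i)+\theta\big),
\]
with products over the cells $(i,j)\in\kappa$. The symbol $[0]'_\kappa$ is $[0]_\kappa$ without the factor of the cell $(1,1)$. It vanishes if $\kappa$ contains the cell $(q+1,p+1)$. A tilde marks objects with $\theta$ replaced by $1/\theta$. Constants $C$ do not depend on $N$ or $\kappa$.

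The monic Jack polynomials $P_\kappa$ have non-negative coefficients, and $P_\kappa(1^N)=[\theta N]_\kappa/h'_\kappa$ \cite{Mac}. Binomial coefficients are defined by
\[
\frac{P_\sigma(1+w)}{P_\sigma(1^N)}=\sum_\kappa\binom\sigma\kappa \frac{P_\kappa(w)}{P_\kappa(1^N)}.
\]
The following facts are from Ref.~\cite{BF}, Sections 2--4, in this normalization. Put $B=\theta(N+\nu)$. The Laguerre polynomials $L_\kappa=P_\kappa+(\text{lower degrees})$, $\kappa'_1\le N$, form a complete orthogonal system of symmetric functions for \eqref{jpd}. They are eigenfunctions of \eqref{gen} with eigenvalue $-|\kappa|$, and
\begin{equation}\label{lag}
\av{P_\kappa}=[B]_\kappa P_\kappa(1^N),\qquad \av{L_\kappa^2}=h_\kappa\av{P_\kappa},\qquad \frac{P_\sigma}{\av{P_\sigma}}=\sum_\kappa\binom\sigma\kappa\frac{L_\kappa}{\av{P_\kappa}} .
\end{equation}
Also, for $|w_i|<1$,
\begin{equation}\label{binom}
\sum_\sigma\binom\sigma\kappa\frac{[c]_\sigma}{h_\sigma}P_\sigma(w)=\frac{[c]_\kappa}{h_\kappa}\,P_\kappa\Big(\frac w{1-w}\Big)\prod_i(1-w_i)^{-c}.
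\end{equation}
(To obtain \eqref{binom}, exponentiate the operator $\sum_i(w_i^2\partial_i+cw_i)$, whose action is given by Eqs.~(2.13c) and (3.4) of Ref.~\cite{BF}.)

I also use Theorem~1.1 of Okounkov and Olshanski \cite{OO} in the following case. Suppose that $\kappa$ avoids the cell $(q+1,p+1)$ and that, as $N\to\infty$,
\begin{equation}\label{scal}
\kappa_i/N\to\theta(\xi_i-1)\quad(i\le q),\qquad \kappa'_j/N\to1-\eta_j\quad(j\le p).
\end{equation}
Then $|\kappa|/N\to E$, and for every fixed $M$
\begin{equation}\label{OO}
\frac{P_\kappa(g_1,\dots,g_M,1^{N-M})}{P_\kappa(1^N)}\to\prod_{n=1}^M\varphi(g_n),\qquad
\varphi(g)=\frac{\prod_j[g+\eta_j(1-g)]}{\prod_i[g+\xi_i(1-g)]^{\theta}} .
\end{equation}
The convergence is uniform on the torus $|g_n|=1$, hence on $[0,1]^M$ by the maximum principle.

\section{Expansion over Young diagrams}\label{s-exp}

For the diffusion, the conditional expectation of $L_\kappa$ at time $\tau/N$ is $e^{-\tau|\kappa|/N}L_\kappa$. The same is true for the family \eqref{family}. Indeed, averaging over $H_2$ is a self-adjoint operator on functions of $H_1$. It preserves the invariant polynomials, which are the symmetric polynomials in $\lambda$. On those of degree $n$ in $\lambda$ it acts as $\cos^{2n}X$ up to lower degrees, and self-adjointness removes the lower degrees for $L_\kappa$. It therefore suffices to expand $\Lambda$ in the $L_\kappa$.

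The coefficients are given by an identity of Rodrigues type: for $\kappa\ne\emptyset$ and $y>0$,
\begin{equation}\label{key}
\Big\langle L_\kappa\sum_i\ln(1+\lambda_i/y)\Big\rangle=-[0]'_\kappa\,\Big\langle P_\kappa\Big(\frac{-\lambda}{y+\lambda}\Big)\Big\rangle .
\end{equation}
To prove it, first compare the Taylor coefficients in $\epsilon=1/y$. The $c$-derivative of \eqref{binom} at $c=0$ for the empty diagram gives
\begin{equation}\label{log}
\sum_i\ln(1+\epsilon\lambda_i)=-\sum_{\sigma\ne\emptyset}\frac{[0]'_\sigma}{h_\sigma}P_\sigma(-\epsilon\lambda).
\end{equation}
By \eqref{lag}, $\av{L_\kappa P_\sigma}=h_\kappa\binom\sigma\kappa\av{P_\sigma}$. The $c$-derivative of \eqref{binom} for the diagram $\kappa$ then shows that the two sides of \eqref{key} have the same Taylor coefficients.

These series diverge, so one more step is needed. The variable $r=\sum_i\lambda_i$ is gamma distributed and independent of $\lambda/r$. Average both sides over $\lambda/r$. The powers of $r$ coming from $L_\kappa$ can be removed by integration by parts, which turns them into polynomials in $r\partial_r$. The difference of the two sides becomes $\av{f(\epsilon r)}$, where $f$ is real analytic on $[0,\infty)$ and has bounded derivatives. Its Taylor coefficients $f^{(n)}(0)\av{r^n}/n!$ vanish. Hence $f\equiv0$, which proves \eqref{key}.

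Now take $y=\theta z^2/4N$, so that $\Lambda(z)=\sum_i\ln(y+\lambda_i)-\sum_i\ln\lambda_i$. Subtract from \eqref{key} its limit at $y\to0$ and use \eqref{lag}. This gives, exactly at finite $N$,
\begin{equation}\label{sum}
\Cov\big(\Lambda_0(z),\Lambda_\tau(z')\big)=\sum_{\kappa\ne\emptyset}e^{-\tau|\kappa|/N}\,W_\kappa\,\frac{[\theta N]_\kappa}{[B]_\kappa}\,[1-F_\kappa(z)]\,[1-F_\kappa(z')],
\end{equation}
where
\[
W_\kappa=\frac{([0]'_\kappa)^2}{h_\kappa h'_\kappa},\qquad F_\kappa(z)=\frac{\av{P_\kappa(g_1,\dots,g_N)}}{P_\kappa(1^N)},\qquad g_n=\frac{u_n^2}{u_n^2+z^2}.
\]
Only diagrams avoiding the cell $(q+1,p+1)$ contribute.

\section{The large-$N$ limit}\label{s-lim}

\emph{Level counting.} Let $s_n=1-g_n=y/(y+\lambda_n)$ and $S=\sum_ns_n$. Integration by parts in \eqref{jpd} with the vector field $\lambda_n/(y+\lambda_n)$ gives
\[
\Big\langle\theta S^2+(1-\theta)\sum_ns_n^2+(\theta\nu+\theta-1)S\Big\rangle=y\sum_n\av{g_n}\le\theta z^2/4 .
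\]
Thus $\theta\av{S^2}\le\theta z^2/4+(\theta+1)\av S$, and $\av{S^2}\le C(1+z)^2$. The number $\mathcal N(r)$ of levels $u_n\le r$ is at most $2S$ evaluated at $z=r$, so
\begin{equation}\label{count}
\av{\mathcal N(r)^2}\le C(1+r)^2 .
\end{equation}
Order the levels increasingly. For every $r\ge1$, Eq.~\eqref{count} gives
\begin{equation}\label{tail}
\Big\langle\sum_{n>M}s_n\Big\rangle\le Cr^2/M+Cz^2/r ,
\end{equation}
so the left side tends to zero as $M\to\infty$, uniformly in $N$.

\emph{Form factors.} The polynomial $P_\kappa(g)/P_\kappa(1^N)$ is symmetric, homogeneous, and has non-negative coefficients. On $[0,1]^N$ each of its first derivatives therefore lies between $0$ and $|\kappa|/N$. One consequence is
\begin{equation}\label{Fbound}
0\le1-F_\kappa(z)\le C\min(1,|\kappa|/N).
\end{equation}
Another is that, in the regime \eqref{scal}, setting $g_n=1$ for $n>M$ changes $F_\kappa$ by at most a constant times \eqref{tail}. The same holds for $\av{\prod_n\varphi(g_n)}$, since $0\le\varphi\le1$ and $1-\varphi(g)\le E(1-g)$. Because $p=\theta q$,
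\[
\prod_{n=1}^N\varphi(g_n)=\prod_j\zeta(zl_j)\prod_i\zeta(zk_i)^{-\theta}.
\]
For fixed $M$, the levels $u_1,\dots,u_M$ converge jointly in law, for all $\beta>0$ and $\nu>-1$ \cite{RR}. Hence the limit \eqref{Zdef} exists, and \eqref{OO} gives $F_\kappa(z)\to Z(z)$.

\emph{Weights.} Consider \eqref{scal} with distinct $\xi_i>1$ and distinct $\eta_j\in(0,1)$. Cut $\kappa$ into the $q\times p$ rectangle, the part to its right, and the part below it. The rectangle contributes to $W_\kappa$ the first product in $A$, divided asymptotically by $\prod_{i,j}[\theta N(\xi_i-\eta_j)]^2$. The part to the right is a diagram $\sigma$ with $q$ rows, and it contributes
\[
\frac{[\theta q]_\sigma^2}{h_\sigma h'_\sigma}=\prod_{i=1}^q\frac{\Gamma(\theta)\,\Gamma(\sigma_i+\theta(q-i+1))}{\Gamma(i\theta)^2\,\Gamma(\sigma_i+\theta(q-i)+1)}\prod_{i<i'}\frac{d_{ii'}\Gamma(d_{ii'}+\theta)}{\Gamma(d_{ii'}+1-\theta)},
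\]
where $d_{ii'}=\sigma_i-\sigma_{i'}+\theta(i'-i)$. After transposition, the part below contributes the same expression with $(q,\theta)$ replaced by $(p,1/\theta)$. By Stirling's formula, $W_\kappa$ is asymptotic to $p!\,q!$ times the $\mu$-measure of a box with sides $d\xi_i=1/\theta N$ and $d\eta_j=1/N$. The factorials account for the ordering of the variables. Likewise, each row contributes $\xi_i^{-\theta\nu}$ and each column $\eta_j^\nu$ to $[\theta N]_\kappa/[B]_\kappa$, so this ratio tends to $\chi^\nu$. Estimating the same products from above gives, for all contributing $\kappa$ and large $N$,
\begin{equation}\label{ratio}
\frac{[\theta N]_\kappa}{[B]_\kappa}\le C\Big(1+\frac{|\kappa|}N\Big)^C\prod_{j=1}^p\Big(\frac{N+1-\kappa'_j}N\Big)^{\min(\nu,0)}.
\end{equation}

\emph{A uniform bound.} It remains to control diagrams whose rows and columns have very different lengths. Consider the more general weight $[\gamma]_\kappa^2/(h_\kappa h'_\kappa)$, with the corner factor omitted if $\gamma=0$. Deleting the first row, of length $n$, leaves the weight of the remaining diagram at $\gamma'=\gamma-\theta$. Deleting the first column leaves it at $\gamma'=\gamma+1$. The deleted hooks are at least as large as those of an isolated row or column. The factor removed is therefore at most
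\[
\frac{(\gamma)_n^2}{n!\,(\theta)_n}\qquad\text{or}\qquad\frac{(-\gamma/\theta)_n^2}{n!\,(1/\theta)_n},
\]
up to a constant and with the zero factor omitted if $\gamma=0$. Both expressions are bounded by $Cn^{(\gamma^2-\gamma'^2)/\theta-1}$.

Start at $\gamma_0=0$ and repeatedly delete the longer of the first row and the first column, as long as its length exceeds $p+q$. At most $q$ rows and $p$ columns are deleted, and finitely many remainders are possible. Let $n_1\ge\dots\ge n_r$ be the deleted lengths, put $n_t=1$ for $t>r$, and let $\gamma_t$ be the parameter after $t$ deletions. Since $p$ and $q$ are coprime, $\gamma_t^2/\theta\ge e_*>0$ for $0<t<p+q$, while $\gamma_{p+q}=0$. Multiplying the bounds gives
\begin{equation}\label{peel}
W_\kappa\le C\prod_{t=1}^r\frac1{n_t}\Big(\frac{n_{t+1}}{n_t}\Big)^{\gamma_t^2/\theta}\le C\Big(\frac{n_{p+q}}{n_1}\Big)^{e_*}\prod_{t=1}^r\frac1{n_t}.
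\end{equation}

Group the diagrams by the dyadic intervals containing $n_1,\dots,n_{p+q}$. Since $\nu>-1$, the last factor of \eqref{ratio} has a bounded mean over each such interval. The total weight of a group is thus at most $C(1+n_1/N)^C(n_{p+q}/n_1)^{e_*}$. For a given interval of $n_1$, there are at most $C(1+d)^{p+q}$ groups with $n_1/n_{p+q}\approx2^d$. Also $|\kappa|$ is comparable to $n_1$. With \eqref{Fbound} and the exponential in \eqref{sum}, the groups can be summed uniformly in $N$. Moreover, the diagrams that violate $\varepsilon\le n_t/N\le1/\varepsilon$ for some $t\le p+q$ contribute an amount that tends to zero with $\varepsilon$, uniformly in large $N$.

On the remaining diagrams, \eqref{sum} is a Riemann sum dominated by $C_\varepsilon\prod_j\eta_j^{\min(\nu,0)}$. Dominated convergence, followed by $\varepsilon\to0$, proves Theorem~\ref{th1}. The same bounds and Fatou's lemma give
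\begin{equation}\label{finite}
\int d\mu\;\chi^\nu e^{-\tau E}\min(1,E)^2<\infty\qquad(\nu>-1,\ \tau>0).
\end{equation}

\section{Bosonic and fermionic sectors of the generating function}\label{s-gen}

From now on $\beta=1,2$ or $4$. The denominator of \eqref{Zdef} will be represented by a Gaussian integral, as in the supersymmetric technique, and the numerator by a duality of Jack polynomials. Related calculations appear in Refs.~\cite{Des,FN}.

The $\lambda_i$ are the eigenvalues of a positive matrix $T$ over $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, with density proportional to $(\det T)^{\theta(\nu+1)-1}e^{-\tr T}$. For $V\ge0$ one has the Laplace transform \cite{FK}
\begin{equation}\label{laplace}
\av{P_\kappa(T)e^{-\tr VT}}=[B]_\kappa\det(1+V)^{-B}P_\kappa\big((1+V)^{-1}\big).
\end{equation}
Put $a_j=z^2l_j^2/4$, $b_i=z^2k_i^2/4$ and $b=\operatorname{diag}(b_i)$. The average in \eqref{Zdef} is
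\[
Z_N=\Big\langle\prod_j\det(\theta a_j/N+T)\prod_i\det(\theta b_i/N+T)^{-\theta}\Big\rangle .
\]
Write the denominator as a Gaussian integral over $\psi\in\mathbb F^{N\times q}$. Then $V=\psi\psi^\dagger$, and the integrand depends only on the $q\times q$ matrix $v=\psi^\dagger\psi$. Its measure is proportional to $(\det v)^{\theta N}d^*v$, where $d^*v=(\det v)^{-\theta(q-1)-1}dv$ is invariant under scaling and inversion.

For the numerator use the dual Cauchy identity \cite{Mac},
\[
\prod_{j=1}^p\det(w_j+T)=\sum_{\kappa\subset(p^N)}P_\kappa(T)\tilde P_{\hat\kappa}(w),\qquad \hat\kappa_j=N-\kappa'_{p+1-j}.
\]
Multiplying over the cells of the rectangle outside $\kappa$, we find
\[
[B]_{(p^N)}=[B]_\kappa\,\theta^{|\hat\kappa|}\,\widetilde{[c]}_{\hat\kappa},\qquad c=\nu+1+(p-1)/\theta .
\]
Let $\cB$ be the linear map $\tilde P_\sigma(w)\mapsto\tilde P_\sigma(a)/\widetilde{[c]}_\sigma$. After \eqref{laplace} is applied, the sum over $\kappa$ is proportional to $\cB\prod_j\det\big(w_j/N+(1+V)^{-1}\big)$. The substitution $v=Ns^{-1}$ now gives
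\begin{multline*}
Z_N=C_N\int_{s>0}d^*s\,(\det s)^{\theta\nu}\det(1+s/N)^{-B}e^{-\theta\tr bs^{-1}}\\
\times\cB\prod_j\Big(1+\frac{w_j}N\Big)^{N-q}\det\Big(w_j+\frac s{1+s/N}\Big).
\end{multline*}
The constant $C_N$ is fixed by $Z_N=1$ at $z=0$, where the integral converges for $\nu>-1$.

For $p\le2$, Eq.~\eqref{binom} shows that the Jack coefficients of $\prod_j(1+w_j/N)^{N-q}$ lie between zero and those of $e^{\sum w_j}$, and converge to the latter. The factor $\det(1+s/N)^{-B}$ is bounded by any negative power of $\det(1+s)$, up to a constant, once $N$ is large. By dominated convergence,
\begin{equation}\label{Zint}
Z=C_\infty\int_{s>0}d^*s\,(\det s)^{\theta\nu}\,e^{-\theta\tr(s+bs^{-1})}\;\cB\prod_{j=1}^pe^{w_j}\det(w_j+s),
\end{equation}
with $C_\infty$ again fixed by $Z=1$ at $z=0$.

The average density is contained in $Z$. Let $G(z)=\lim\av{\Lambda'(z)}$. Near $k=l=1$ the second derivatives of $Z_N$ in $k$ and $l$ are bounded by \eqref{count}, so at this point
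\begin{equation}\label{G}
\partial_{l_j}Z=zG(z),\qquad\partial_{k_i}Z=-\theta zG(z),\qquad\rho(x)=\re G(i\pi x)\quad(x>0).
\end{equation}
This is used below to check each result against Ref.~\cite{Ivanov}.

\section{Classes $B$, $D$ and $A$III}

Here $p=q=1$ and $C_\infty=1/\Gamma(\nu+1)$. For $p=1$,
\begin{equation}\label{B1}
\cB(w^ne^w)=\Gamma(\nu+1)\,a^{(n-\nu)/2}I_{\nu+n}(zl),
\end{equation}
and for any $\gamma$,
\begin{equation}\label{Kint}
\int_0^\infty s^{\gamma-1}e^{-\theta(s+b/s)}ds=2b^{\gamma/2}K_\gamma(\theta zk).
\end{equation}
Substituting into \eqref{Zint} gives \eqref{Z2}, the known generating function \cite{DOTV}. Differentiation yields $\partial_z\hat Z=-EzI_\nu(zl)K_\nu(zk)$, so that
\begin{equation}\label{Phi2}
\Phi=-\frac{\pi u}2\,E\,J_\nu(ul)J_\nu(uk),\qquad u=\pi x .
\end{equation}
Since $d\mu=d\xi\,d\eta/E^2$, the integral \eqref{R} factorizes into the two factors of the extended Bessel kernel, as it should. Equation \eqref{G} gives
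\[
G=G_\nu(z):=z\big[I_\nu(z)K_\nu(z)+I_{\nu+1}(z)K_{\nu-1}(z)\big].
\]

\section{Class $BD$I (chiral orthogonal)}

Now $s$ is a real $2\times2$ matrix, and $\det(w+s)=w^2+w\tr s+\delta$ with $\delta=\det s$. Parameterize
\[
s=\begin{pmatrix}t&ft\\ ft&f^2t+\delta/t\end{pmatrix},\qquad d^*s=\delta^{-3/2}\,dt\,df\,d\delta .
\]
In these variables
\[
\tr(s+bs^{-1})=f^2t\,\frac{\delta+b_1}\delta+t\,\frac{\delta+b_2}\delta+\frac{\delta+b_1}t .
\]
The integral over $f$ is Gaussian, and the integral over $t$ is then of the type $K_{1/2}$. Thus
\begin{equation}\label{push}
\int d^*s\;\delta^{\nu/2}e^{-\tr(s+bs^{-1})/2}=2\pi\int_0^\infty\frac{d\delta}\delta\,\delta^{\nu/2}\,\frac{e^{-r}}r,\qquad r^2=\frac{(\delta+b_1)(\delta+b_2)}\delta .
\end{equation}
At $b=0$, with $\nu$ replaced by $\nu+2$, this gives $C_\infty=1/(4\pi\Gamma(\nu+1))$.

Substitute $\delta=\sqrt{b_1b_2}\,e^{2\phi}$, so that $r=zk_\phi/2$. Rescaling $s$ shows that inserting $\tr s$ in \eqref{push} amounts to applying $2\nu-z\partial_z$. This inserts $\nu+1+r$ under the integral over $\phi$. By \eqref{B1},
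\[
Z=\int d\phi\,\Big(\frac\delta a\Big)^{\nu/2}\frac{e^{-r}}r\Big[aI_{\nu+2}+(\nu+1+r)\sqrt a\,I_{\nu+1}+\delta I_\nu\Big],
\]
with all Bessel functions taken at $zl$. The recurrence $aI_{\nu+2}+(\nu+1)\sqrt a\,I_{\nu+1}=aI_\nu$ turns this into \eqref{Z1}.

At $k_1=k_2=1$ we have $k_\phi=2\cosh\phi$, and \eqref{G} gives
\[
G=G_\nu(z)+I_\nu(z)\int_z^\infty K_\nu(t)\,dt .
\]
Its real part at $z=i\pi x$ is the $BD$I density of Ref.~\cite{Ivanov}.

\section{Classes $C$II and $D$III (symplectic)}

Here $s$ is a number, $p=2$, $c=\nu+3/2$ and $C_\infty=2^{2\nu+2}/\Gamma(2\nu+2)$. The function $\cI_c=\cB e^{w_1+w_2}$ is the hypergeometric function ${}_0F_1$ of a real $2\times2$ matrix argument. It has the expansion \cite{Muir}
\begin{equation}\label{muir}
\cI_c=\sum_{n\ge0}\frac{(a_1a_2)^n}{n!\,(c-\frac12)_n(c)_{2n}}\;{}_0F_1(c+2n;a_1+a_2).
\end{equation}
By homogeneity, and since $w_1w_2\tilde P_\sigma=\tilde P_{\sigma+(1,1)}$,
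\[
\cB\big[e^{w_1+w_2}(w_1+s)(w_2+s)\big]=s^2\cI_c+\frac s2\,z\partial_z\cI_c+\frac{a_1a_2}{c(c-\frac12)}\,\cI_{c+1}.
\]
Define $\cJ_\nu=(z^2l_1l_2)^\nu\,\cI_{\nu+3/2}/\Gamma(2\nu+2)$. Integrate over $s$ by \eqref{Kint} and eliminate $K_{2\nu+2}$ by the recurrence for $K$. For every $\nu>-1$ we obtain
\begin{equation}\label{Z4}
\hat Z=2z^2K_{2\nu}(2zk)\big(k^2\cJ_\nu+l_1l_2\cJ_{\nu+1}\big)+2zkK_{2\nu+1}(2zk)\,\partial_z(z\cJ_\nu).
\end{equation}

To evaluate $\cJ_\nu$, use the Taylor expansion
\begin{equation}\label{taylor}
{}_0F_1\big(\gamma;z^2l_\phi^2/4\big)=\sum_{n\ge0}\frac{(2\sqrt{a_1a_2}\cos\phi)^n}{n!\,(\gamma)_n}\;{}_0F_1(\gamma+n;a_1+a_2).
\end{equation}
Take $\gamma=3/2$ and compare the $m$-th Fourier coefficient with \eqref{muir}. This gives
\begin{equation}\label{Jm}
\cJ_m=\frac1{2\pi}\int_{-\pi}^\pi d\phi\;e^{-im\phi}\,\frac{\sinh zl_\phi}{zl_\phi},
\end{equation}
and \eqref{Z4} becomes \eqref{ZC}.

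Next take $\gamma=1$ and $\phi=0,\pi$ in \eqref{taylor}, and separate the even and odd terms. For $m=0,1$,
\begin{equation}\label{Jhalf}
z\cJ_{m-1/2}=\frac{I_0(zl_+)+(-1)^mI_0(zl_-)}{2\sqrt{l_1l_2}} .
\end{equation}
For $\nu=-1/2$ this gives \eqref{ZD} at once. For $\nu=1/2$ we also need
\[
z^2l_1l_2\,(\cJ_{\nu-1}-\cJ_{\nu+1})=2\nu\,\partial_z(z\cJ_\nu).
\]
For integer $\nu\ge1$ this follows from \eqref{Jm} by integration by parts. It extends to all $\nu>0$, because after division by $(z^2l_1l_2)^\nu/\Gamma(2\nu+2)$ each Taylor coefficient is rational in $\nu$. It allows us to replace $\cJ_{\nu+1}$ and $K_{2\nu+1}$ in \eqref{Z4} by $\cJ_{\nu-1}$ and $K_{2\nu-1}$. Equation \eqref{ZD} with $m=1$ follows, and Theorem~\ref{th2} is proved. Differentiating \eqref{ZD} gives \eqref{PhiD}.

As a check, \eqref{G} yields
\begin{align*}
C\text{II}:\quad&G=G_{2m}(2z)-K_{2m}(2z)\int_0^{2z}I_{2m}(t)\,dt,\\
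D\text{III}:\quad&G=2z(I_0K_0+I_1K_1)+I_0K_1-(-1)^mK_1-m/z,
\end{align*}
with argument $2z$ in the last line. The real parts at $z=i\pi x$ are the densities of Ref.~\cite{Ivanov}.

\section{Continuation to real energies}

We now prove Theorem~\ref{th3}. Let $z$ range over a compact subset of $\{\re z\ge0\}\setminus\{0\}$. By conjugation we may assume $0\le\arg z\le\pi/2$. Formulas \eqref{Z2}, \eqref{ZC} and \eqref{ZD} are continuous there and satisfy
\begin{equation}\label{growth}
|\partial_z\hat Z|\le C(1+E)^C\prod_jl_j^{-\varsigma}\qquad\text{for some }0\le\varsigma<1 .
\end{equation}

For \eqref{Z1}, first move the contour, at $z>0$, to $\phi=t-\frac{i\pi}4\tanh t$. This is allowed because $\re k_\phi^2\ge k_1^2+k_2^2$ in the strip $|\operatorname{Im}\phi|\le\pi/4$. On the new contour $-\pi/4\le\arg k_\phi\le0$, so $\re(zk_\phi)\ge0$. For $|t|\ge1+\ln\max(k_1,k_2)$ the argument of $k_\phi$ stays away from zero, and $\re(zk_\phi)\ge e^{|t|}/C$. Hence \eqref{Z1} is also continuous up to the imaginary axis and obeys \eqref{growth}.

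In all cases $Z$ is smooth in $k,l$ near $k=l=1$, where it equals $1$ for all $z$. Therefore $\partial_z\hat Z=O(E)$ at small $E$. By \eqref{finite} with $\nu=-\varsigma$, the function
\begin{equation}\label{cont}
\int d\mu\;e^{-\tau E}\,\partial_z\hat Z(z)\,\partial_{z'}\hat Z(z')
\end{equation}
is analytic for $\re z,\re z'>0$, and continuous up to the imaginary axes away from the origin.

By \eqref{count}, the covariance of the two counting measures has total variation at most $C(1+r)(1+r')$ on $[0,r]\times[0,r']$. Every subsequence thus has a vague limit point. Since $\Lambda'(z)=\sum_n2z/(z^2+u_n^2)$, the covariances of $\Lambda'_0(z)$ and $\Lambda'_\tau(z')$ converge along with it, locally uniformly in $\re z,\re z'>0$. By Theorem~\ref{th1}, their limit equals \eqref{cont} for real arguments, and hence everywhere. Finally, $\re\Lambda'(\epsilon+i\pi x)$ is a Poisson integral that tends to $\sum_n\delta(x-x_n)$ for $x>0$. Every limit point therefore has the density \eqref{R} on $x,x'>0$. This completes the proof.

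\section{Zero levels and the structure of the correlation function}

In \eqref{R}, neither the measure $\mu$ nor the decay rate $E$ depends on the number of zero levels. All of this dependence lies in the form factor. There one sees the abelian characters that Ivanov found for the average density. In the chiral classes $BD$I and $C$II they are the factors $e^{m\phi}$ and $e^{-im\phi}$ of \eqref{Z1} and \eqref{ZC}. In class $D$III the integral over $\phi$ is replaced by the two points $\phi=0,\pi$, weighted by the character $(\pm1)^m$ of $\mathbb Z_2$. The same sign appears in classes $B$ and $D$, where \eqref{Phi2} reads
\[
\Phi=-\frac E{2\sqrt{kl}}\sum_\pm(\pm1)^m\cos u(k\mp l).
\]

The average densities can also be read off from the tail of $R$. By \eqref{G},
\[
\Phi(x)=-\tfrac12E\,(x\rho(x))'+O(E^2).
\]
For $E<1$ the distribution of $E$ under $\mu$ is $dE/\theta E$. To see this, take the Jack norm of the degree-$n$ part of \eqref{log}. Since the power sum $p_n$ has squared norm $n/\theta$ and $P_\kappa$ has squared norm $h_\kappa/h'_\kappa$ \cite{Mac}, we get $\sum_{|\kappa|=n}W_\kappa=1/\theta n$. The limit of Section~\ref{s-lim} then gives the claim. Hence
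\[
R(x,x';\tau)=\frac{(x\rho(x))'\,(x'\rho(x'))'}{2\beta\tau^2}+O(\tau^{-3}),\qquad\tau\to\infty .
\]

The results have the following limits of validity. For rational $\beta$ other than $1,2,4$, Theorem~\ref{th1} reduces the two-time problem to the static average \eqref{Zdef}, which I have not evaluated in closed form. For irrational $\beta$ the sum \eqref{sum} remains exact, but the number of long rows and columns is no longer bounded. Non-Gaussian ensembles and correlations at three or more values of the parameter are not treated here.

\end{document}
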